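\documentclass[11pt]{amsart}

\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\lgc}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Sent}{\mathrm{Sent}}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\The}{\Theta}
\newcommand{\La}{\Lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Interpolation in Minimal Predicate Extensions]{Interpolation in Minimal Predicate Extensions of Intermediate Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exactly five intermediate propositional logics are shown to have a minimal predicate extension with the Craig interpolation property. Interpolation is refuted for the quantified logics of Dummett and Jankov by gluing Kripke models to a new root, and is established for three logics of depth two. The counterexamples also yield failures of the projective Beth property and of interpolation in quantified S4.2.
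\end{abstract}

\maketitle

\section{Introduction}

A logic has the Craig interpolation property if each of its provable implications can be split in two by a sentence that uses only the vocabulary shared by antecedent and consequent. The property connects definability, amalgamation, and the design of analytic proof systems (see, e.g.,~\cite{GM05}). For propositional logics between intuitionistic and classical logic it is completely understood: Maksimova proved in 1977 that just seven of these continuum many logics have interpolation~\cite{Mak77}. No comparable picture exists once quantifiers are added, and the question of which intermediate \emph{predicate} logics interpolate is a long-standing open problem (see, e.g.,~\cite{BGG18,BL20}).

The two ends of the spectrum, classical and intuitionistic predicate logic, were settled by Craig~\cite{Cra57} and Sch\"utte~\cite{Sch62}, and semantic methods for intuitionistic logic and its extensions were developed by Gabbay~\cite{Gab71} and Ono~\cite{Ono83,Ono86}. Much of the further progress concerns constant domains. Ono~\cite{Ono83} obtained interpolation for certain constant domain logics of depth two, and Baaz and Lolic~\cite{BL20} showed that interpolation lifts from a finite lattice-based algebra of truth values to its first-order logic. On the negative side, Mints, Olkhovikov, and Urquhart~\cite{MOU13} proved, contrary to two published claims, that intuitionistic logic with constant domains lacks the property. In all these constant domain systems, however, the propositional logic is combined with additional laws for the quantifiers.

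We consider here what happens when no such laws are added. The \emph{minimal predicate extension} $\lgc{QL}$ of an intermediate logic $\lgc{L}$ consists of intuitionistic predicate logic together with all first-order instances of theorems of $\lgc{L}$. Asking which of these logics interpolate is the direct first-order counterpart of the question answered by Maksimova. Her theorem and those of Craig and Sch\"utte leave five cases, which to our knowledge have not been settled. Two are the quantified Dummett logic $\lgc{QLC}$ and the quantified Jankov logic $\lgc{QKC}$, characterized respectively by linear~\cite{Cor92} and directed~\cite{CG89} Kripke frames with increasing domains. The other three, $\lgc{QLS}$, $\lgc{QLV}$, and $\lgc{QLP_2}$, extend logics of depth two and are not complete for their Kripke frames.

We prove that $\lgc{QLC}$ and $\lgc{QKC}$ do not have interpolation and that the other three logics do. Hence exactly five of Maksimova's seven logics keep the property when quantifiers are added (Theorem~\ref{thm:main}). Our counterexamples resemble constructions in the completeness proofs of Metcalfe and Olivetti for G\"odel modal logics~\cite{MO11}. There, copies of countermodels are adjusted by automorphisms and glued to a new root, and with infinitely many copies a strict inequality between two truth values disappears in the limit. We use similar operations to hide a difference between two models from every candidate interpolant. For the positive results, a limit construction removes the differences between successive levels of a Kripke model of infinite depth, so that each individual sentence behaves as in a model of depth two. The last section compares our arguments with earlier ones and lists some remaining questions.

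\section{Intermediate Logics}

\subsection{Syntax and Semantics}

Propositional formulas are built from variables $p,q,\dots$ using $\land$, $\lor$, $\to$, $\bot$, and $\top$, with $\lnot$ and $\leftrightarrow$ defined as usual. An \emph{intermediate logic} is a set of formulas lying between intuitionistic logic $\lgc{IPC}$ and classical logic $\lgc{CPC}$ that is closed under modus ponens and substitution. A \emph{frame} is a non-empty preordered set, and its \emph{propositional logic} is the set of formulas valid in it under the usual Kripke semantics (see~\cite{CZ97}).

Dummett's logic $\lgc{LC}$ and Jankov's logic $\lgc{KC}$ extend $\lgc{IPC}$ with, respectively,
\[
(p \to q) \lor (q \to p) \qquad \text{and} \qquad \lnot p \lor \lnot\lnot p.
\]
For $k \in \{1,2,\omega\}$, the \emph{fork} $F_k$ consists of a root and $k$ pairwise incomparable points above it, called \emph{leaves}. We write $\lgc{L}_k$ for its propositional logic. The customary names of $\lgc{L}_1$, $\lgc{L}_2$, and $\lgc{L}_\omega$ are $\lgc{LS}$ (three-valued G\"odel logic), $\lgc{LV}$, and $\lgc{LP_2}$. The following facts are easily checked:
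\[
\begin{array}{lll}
(D) & p \lor (p \to (q \lor \lnot q)) & \text{is valid in every fork;}\\[.03in]
(W_1) & \lnot p \lor \lnot\lnot p & \text{is valid in } F_1;\\[.03in]
(W_2) & \lnot p \lor \lnot(\lnot p \land q) \lor \lnot(\lnot p \land \lnot q) & \text{is valid in } F_2.
\end{array}
\]

\subsection{Interpolation}

An \emph{interpolant} for $A \to B$ in a logic is a formula $I$ such that $A \to I$ and $I \to B$ belong to the logic and every variable of $I$ occurs in both $A$ and $B$. The logic has \emph{interpolation} if every implication belonging to it has an interpolant.

\begin{thm}[\cite{Mak77}] \label{thm:mak}
The intermediate logics with interpolation are exactly $\lgc{IPC}$, $\lgc{KC}$, $\lgc{LC}$, $\lgc{LP_2}$, $\lgc{LV}$, $\lgc{LS}$, and $\lgc{CPC}$. \qed
\end{thm}

\section{Adding Quantifiers}

\subsection{Syntax and Semantics}

Our first-order language has the quantifiers $\forall$ and $\exists$ and countably many predicate symbols of each arity, the nullary ones serving as propositional variables. There are no function symbols, and equality is postponed until Corollary~\ref{cor:equality}. A \emph{signature} is a set of predicate symbols.

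A \emph{predicate logic} is a set of formulas that contains intuitionistic predicate logic and is closed under modus ponens, generalization, and substitution for predicate symbols. The least predicate logic containing an intermediate logic $\lgc{L}$ is denoted by $\lgc{QL}$. It consists of the intuitionistic consequences of the universal closures of first-order instances of members of $\lgc{L}$ (see~\cite{GSS09}). Interpolation is defined for predicate logics as above, with sentences in place of formulas and predicate symbols in place of variables.

A \emph{Kripke model} on a frame $\langle W,\le\rangle$ assigns to each $w \in W$ a non-empty domain $D_w$ and a set of atomic sentences with parameters from $D_w$, said to be \emph{forced} at $w$. Both assignments increase along $\le$. Forcing is extended to all sentences with parameters from $D_w$ by evaluating $\bot$, $\top$, $\land$, $\lor$, and $\exists$ classically at $w$, and setting
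\[
\begin{array}{lcl}
w \Vdash A \to B & \text{iff} & v \Vdash A \text{ implies } v \Vdash B \text{ for all } v \ge w\\[.03in]
w \Vdash \forall x A(x) & \text{iff} & v \Vdash A(d) \text{ for all } v \ge w \text{ and } d \in D_v.
\end{array}
\]
Forcing is \emph{persistent}: if $w \Vdash A$ and $w \le v$, then $v \Vdash A$. For a model $K$ with a root, $K \Vdash A$ means that the root forces $A$. For a class of frames $\cC$, the formulas whose universal closures are forced throughout all models on members of $\cC$ form a predicate logic $\Log(\cC)$.

\begin{thm}[\cite{Cra57,Sch62}] \label{thm:cs}
$\lgc{QCPC}$ and $\lgc{QIPC}$ have interpolation. \qed
\end{thm}

The next observation is standard.

\begin{lem} \label{lem:prop}
If $\lgc{QL}$ has interpolation, then so does $\lgc{L}$.
\end{lem}
\begin{proof}
Erasing quantifiers and individual variables maps $\lgc{QL}$ into $\lgc{L}$ and fixes propositional formulas. It therefore turns an interpolant in $\lgc{QL}$ for a propositional implication into an interpolant in $\lgc{L}$.
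\end{proof}

\subsection{Glued Models}

Fix an object $e$. Let us call a Kripke model \emph{glued} if it has a root $\rho$, strictly below all other worlds, with $D_\rho = \{e\}$. Its \emph{$\sigma$-trace}, for a signature $\sigma$, is the set of $\sigma$-sentences, possibly containing the parameter $e$, that are forced at all worlds other than $\rho$. We write $B^e$ for the result of substituting $e$ for all free variables of $B$.

\begin{lem} \label{lem:glue}
Let $I$ be a $\sigma$-sentence, and let $K$ and $K'$ be glued models whose roots force the same atomic $\sigma$-sentences. Suppose that for each subformula $B$ of $I$, the sentence $B^e$ belongs to both $\sigma$-traces or to neither. Then $K \Vdash I$ iff $K' \Vdash I$.
\end{lem}
\begin{proof}
We show by induction that the roots agree on $B^e$ for each subformula $B$ of $I$. Atomic formulas, constants, conjunctions, and disjunctions are immediate. For the other cases, note that in any glued model:
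\[
\begin{array}{lcl}
\rho \Vdash (\exists x B)^e & \text{iff} & \rho \Vdash B^e\\[.03in]
\rho \Vdash (\forall x B)^e & \text{iff} & \rho \Vdash B^e \text{ and } (\forall x B)^e \text{ is in the trace}\\[.03in]
\rho \Vdash (B \to C)^e & \text{iff} & (\rho \nVdash B^e \text{ or } \rho \Vdash C^e) \text{ and } (B \to C)^e \text{ is in the trace.}
\end{array}
\]
Each right-hand side has the same truth value in $K$ and $K'$.
\end{proof}

Our two counterexamples share a format. Let $A_1$ and $A_2$ be sentences, $\sigma$ the set of predicate symbols common to both, and $C$ a $\sigma$-sentence. We call $\langle A_1,A_2,C\rangle$ an \emph{obstruction} for a class of frames $\cC$ if for every $\sigma$-sentence $I$, there are rooted models $K_1$ and $K_2$ on members of $\cC$ such that
\[
K_1 \Vdash A_1, \qquad K_2 \Vdash A_2, \qquad K_2 \nVdash C, \qquad \text{and} \qquad K_1 \Vdash I \text{ iff } K_2 \Vdash I.
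\]

\begin{lem} \label{lem:obstruction}
If $\langle A_1,A_2,C\rangle$ is an obstruction for $\cC$, then $A_1 \to (A_2 \to C)$ has no interpolant in any predicate logic contained in $\Log(\cC)$.
\end{lem}
\begin{proof}
An interpolant $I$ would be a $\sigma$-sentence. For the corresponding models, $A_1 \to I$ gives $K_1 \Vdash I$, while $I \to (A_2 \to C)$ gives $K_2 \nVdash I$.
\end{proof}

\section{The Logics of Dummett and Jankov}

\subsection{The Logic $\lgc{QLC}$}

For unary symbols $P,Q$ and nullary symbols $r,s,t$, let
\[
\begin{array}{rcl}
A_1 & = & \forall x (Qx \lor r) \land (\forall x (Px \lor r) \to t)\\[.03in]
A_2 & = & \forall x (Px \lor s) \land (\forall x (Qx \lor s) \to t).
\end{array}
\]
In a linear model where $t$ fails at the root, $A_1$ implies that a counterexample to $P$ appears strictly before any counterexample to $Q$, and $A_2$ implies the reverse. We hide this strict comparison by stacking many copies of a block of two worlds.

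\begin{thm} \label{thm:lc}
Let $\cC$ be the class of finite chains. No predicate logic $\La$ with $\lgc{QLC} \subseteq \La \subseteq \Log(\cC)$ has interpolation.
\end{thm}
\begin{proof}
First, $A_1 \to (A_2 \to t)$ belongs to $\lgc{QLC}$. Assume $A_1$ and $A_2$. From $r \to s$ we derive $\forall x(Qx \lor s)$ by $A_1$, and hence $t$ by $A_2$. From $s \to r$ we derive $\forall x(Px \lor r)$ by $A_2$, and hence $t$ by $A_1$. So $t$ follows using $(r \to s) \lor (s \to r)$.

By Lemma~\ref{lem:obstruction}, it remains to show that $\langle A_1,A_2,t\rangle$ is an obstruction for $\cC$. Here $\sigma = \{P,Q,t\}$. Define a model $N$ on the infinite descending chain $w_0 > w_1 > w_2 > \cdots$ with domains
\[
D_{w_j} = \{e\} \cup \{a_i \mid i \ge j\}.
\]
Every atomic $\sigma$-sentence with parameters from $D_{w_j}$ is forced at $w_j$, with one exception:
\[
w_j \nVdash Pa_j \ \text{ if $j$ is odd,} \qquad w_j \nVdash Qa_j \ \text{ if $j$ is even.}
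\]
This is persistent, because $w_j$ is the least world at which $a_j$ exists.

For $m \in \mathbb{N}$, let $N_m$ consist of the worlds $w_0,\dots,w_m$ of $N$ and a new root $\rho$ with domain $\{e\}$ that forces $Pe$ and $Qe$ but not $t$. Let both $r$ and $s$ be forced in $N_m$ exactly at the worlds $w_j$ with $j<m$.

Suppose that $m$ is odd. Then $Q$ holds of all elements at $\rho$ and at $w_m$, and $r$ holds at the other worlds, so $\rho \Vdash \forall x(Qx \lor r)$. Also $w_m \nVdash Pa_m \lor r$, so $\rho \nVdash \forall x(Px \lor r)$. Since $t$ is forced everywhere except at $\rho$, it follows that $N_m \Vdash A_1$. By symmetry, $N_m \Vdash A_2$ for even $m$. In both cases $N_m \nVdash t$.

Now let $I$ be a $\sigma$-sentence. The $\sigma$-trace of $N_m$ consists of the $\sigma$-sentences with parameter $e$ that are forced at $w_m$ in $N$. By persistence, these traces decrease as $m$ grows. Their intersections with the finite set $\{B^e \mid B \text{ a subformula of } I\}$ are therefore eventually constant. So by Lemma~\ref{lem:glue}, $N_m$ and $N_{m+1}$ agree on $I$ for all sufficiently large $m$, and choosing $m$ odd gives the required models.
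\end{proof}

\subsection{The Logic $\lgc{QKC}$}

For unary symbols $P,Q,R_1,R_2,S_1,S_2$ and a binary symbol $E$, now let
\[
\begin{array}{rcl}
A_1 & = & \forall x (Px \lor R_1x) \land \forall y (Qy \lor S_1y) \land \forall x \forall y ((R_1x \land S_1y) \to Exy)\\[.03in]
A_2 & = & \forall x (Px \lor R_2x) \land \forall y (Qy \lor S_2y) \land \forall x \forall y ((R_2x \land S_2y) \to \lnot Exy)\\[.03in]
C & = & \forall x Px \lor \forall y Qy.
\end{array}
\]
In a directed model, a counterexample to $P$ and a counterexample to $Q$ eventually exist at a common world, where $A_1$ and $A_2$ disagree on whether they are related by $E$. We hide this disagreement by placing the two counterexamples on different branches and applying a different permutation to each branch. Let $F_\Diamond$ be the four-element frame with least point $\rho$, greatest point $\tau$, and incomparable points $u$ and $v$.

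\begin{thm} \label{thm:kc}
No predicate logic $\La$ with $\lgc{QKC} \subseteq \La \subseteq \Log(\{F_\Diamond\})$ has interpolation.
\end{thm}
\begin{proof}
Let $U = \exists x(R_1x \land R_2x)$ and $V = \exists y(S_1y \land S_2y)$. From $A_1$ and $A_2$ we derive intuitionistically
\[
\forall x (Px \lor U), \qquad \forall y (Qy \lor V), \qquad \text{and} \qquad V \to \lnot U.
\]
Hence $\lnot U$ yields $\forall x Px$, and $\lnot\lnot U$ yields $\lnot V$ and so $\forall y Qy$. Thus $A_1 \to (A_2 \to C)$ belongs to $\lgc{QKC}$.

We show that $\langle A_1,A_2,C\rangle$ is an obstruction for $\{F_\Diamond\}$, where $\sigma = \{P,Q,E\}$. Define glued models $K_1$ and $K_2$, both with domains
\[
D_\rho = \{e\}, \qquad D_u = \{e,a\}, \qquad D_v = \{e,b\}, \qquad D_\tau = \{e,a,a',b,b'\},
\]
as follows:
\begin{enumerate}[(1)]
\item $P$ and $Q$ hold of all elements at all worlds, except that $u \nVdash Pa$ and $v \nVdash Qb$.
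\item $R_1$ and $R_2$ hold just of $a$, and $S_1$ and $S_2$ just of $b$, wherever these elements exist.
\item $E$ is empty at $\rho$, $u$, and $v$. At $\tau$ it is $\{(a,b),(a',b')\}$ in $K_1$ and $\{(a,b'),(a',b)\}$ in $K_2$.
\end{enumerate}
Since $\tau$ is the only world containing both $a$ and $b$, we have $K_1 \Vdash A_1$ and $K_2 \Vdash A_2$. By (1), $K_2 \nVdash C$.

Consider the $\sigma$-reducts of $K_1$ and $K_2$. Exchanging $b$ and $b'$ is an isomorphism between their submodels on $\{u,\tau\}$, and exchanging $a$ and $a'$ is an isomorphism between their submodels on $\{v,\tau\}$. Both maps fix $e$. So $K_1$ and $K_2$ have the same $\sigma$-trace, and by Lemma~\ref{lem:glue} they agree on every $\sigma$-sentence. The result follows by Lemma~\ref{lem:obstruction}.
\end{proof}

\subsection{Consequences}

Interpolation cannot be recovered by choosing a different class of frames for the same propositional logic.

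\begin{cor}
If $\cC$ is a class of partially ordered frames whose propositional logic is $\lgc{LC}$ or $\lgc{KC}$, then $\Log(\cC)$ does not have interpolation.
\end{cor}
\begin{proof}
Let $F$ be any finite chain in the first case, and $F_\Diamond$ in the second. Then $F$ validates the propositional logic of $\cC$, so its Jankov formula is refuted in some member of $\cC$. Hence $F$ is a p-morphic image of a subframe of that member generated by a point $w$ (see~\cite[Chapter~9]{CZ97}). Any Kripke model on $F$ pulls back along the p-morphism with forcing preserved. It then extends to the whole frame by giving the remaining worlds a fixed one-element subset of $D_w$ as domain and forcing no atomic sentences there. So $\Log(\cC) \subseteq \Log(\{F\})$, and Theorem~\ref{thm:lc} or Theorem~\ref{thm:kc} applies.
\end{proof}

The \emph{projective Beth property} of a logic $\La$ includes the following requirement. Let $G$ be a sentence, $\sigma$ a signature, and $z \notin \sigma$ a nullary symbol, and let primes indicate that all symbols outside $\sigma$ have been replaced by fresh copies. If $(G \land G') \to (z \leftrightarrow z')$ belongs to $\La$, then so does $G \to (z \leftrightarrow I)$ for some $\sigma$-sentence $I$.

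\begin{cor}
None of the logics in Theorems~\ref{thm:lc} and~\ref{thm:kc} has the projective Beth property.
\end{cor}
\begin{proof}
Take the relevant obstruction $\langle A_1,A_2,C\rangle$ and a fresh $z$, and let
\[
G = (z \land A_1) \lor ((z \leftrightarrow C) \land A_2).
\]
If corresponding disjuncts of $G$ and $G'$ hold, then $z \leftrightarrow z'$ is immediate. In the other two cases we have $A_1 \land A_2'$ or $A_1' \land A_2$, hence $C$, and hence both $z$ and $z'$. So $(G \land G') \to (z \leftrightarrow z')$ is provable.

Given a $\sigma$-sentence $I$, take $K_1$ and $K_2$ from the definition of an obstruction. Let $z$ be forced everywhere in $K_1$, and exactly where $C$ is forced in $K_2$. The roots force $G$, agree on $I$, and disagree on $z$. So $G \to (z \leftrightarrow I)$ is not provable.
\end{proof}

The propositional modal logic $\lgc{S4.2}$ has interpolation (see~\cite{GM05}). Its minimal predicate extension $\lgc{QS4.2}$, without the Barcan formula, does not.

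\begin{cor} \label{cor:modal}
No first-order modal logic that contains $\lgc{QS4.2}$ and is sound for $F_\Diamond$ with increasing domains has interpolation.
\end{cor}
\begin{proof}
The G\"odel translation $A \mapsto A^\Box$, which prefixes $\Box$ to each subformula, maps intuitionistic predicate logic into $\lgc{QS4}$ and instances of $\lnot p \lor \lnot\lnot p$ into $\lgc{QS4.2}$. So for the sentences of Theorem~\ref{thm:kc}, $A_1^\Box \to (A_2^\Box \to C^\Box)$ belongs to $\lgc{QS4.2}$. Reading $K_1$ and $K_2$ as modal models, the antecedent is true at the root of $K_1$ and the consequent is false at the root of $K_2$. The two isomorphisms show that the models agree at $u$, $v$, and $\tau$ on all modal $\sigma$-sentences with parameter $e$. Since $D_\rho = \{e\}$, an induction on formulas shows that they also agree at $\rho$. So there is no interpolant.
\end{proof}

\section{The Logics of Depth Two}

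\subsection{Saturated Pairs}

Throughout this section we fix $k \in \{1,2,\omega\}$. Our aim is to refute any implication that has no interpolant in $\lgc{QL}_k$ in a Kripke model of $\lgc{QL}_k$. The difficulty is the well-known Kripke incompleteness of these logics: models on forks are not enough.

\begin{exa} \label{exa:kuroda}
The sentence $\lnot\lnot\forall x(Px \lor \lnot Px)$ is valid in every fork. Consider, however, the chain $w_0 < w_1 < \cdots$ with $D_{w_j} = \{i \in \mathbb{Z} \mid i \le j\}$, where $w_j \Vdash Pi$ iff $i<j$ and all other predicates are empty. No world forces $\forall x(Px \lor \lnot Px)$. Yet for any finite set of parameters from $D_{w_j}$, the submodels generated by $w_{j+1},w_{j+2},\dots$ are isomorphic by maps fixing these parameters. So a sentence can change its truth value above $w_j$ only at the first step, and the model validates $\lgc{QL}_1$, which contains $\lgc{QL}_2$ and $\lgc{QL}_\omega$.
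\end{exa}

We will build a model with the same behaviour from pairs of theories, one for each side of the implication. Lemmas~\ref{lem:saturate} and~\ref{lem:cover} supply saturated pairs that fit together into forks, and Lemma~\ref{lem:truth} shows that stacking these forks gives the intended truth values on each side. Lemma~\ref{lem:stable} then controls the sentences that mix the two signatures.

Fix finite signatures $\sigma_1$ and $\sigma_2$, let $\sigma_0 = \sigma_1 \cap \sigma_2$, and fix an uncountable set of \emph{parameters}. The letters $X,Y$ denote countable sets of parameters, and $\Sent_i(X)$ is the set of $\sigma_i$-sentences with parameters from $X$. We write $\Ga \vdash A$ if $\bigwedge \Ga' \to A$ belongs to $\lgc{QL}_k$ for some finite $\Ga' \subseteq \Ga$, reading parameters as fresh free variables.

An \emph{$(i,X)$-theory} is a set $\Ga \subseteq \Sent_i(X)$ that is closed under $\vdash$ within $\Sent_i(X)$, omits $\bot$, and contains $A$ or $B$ whenever it contains $A \lor B$. Its \emph{common part} is the $(0,X)$-theory $\Ga^0 = \Ga \cap \Sent_0(X)$. We make frequent use of Lindenbaum's lemma: if $\The,\Xi \subseteq \Sent_i(X)$ and no finite disjunction of members of $\Xi$ is derivable from $\The$, then some $(i,X)$-theory contains $\The$ and is disjoint from $\Xi$.

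An $(i,X)$-theory $\Ga$ is \emph{complete} if it contains $A$ or $\lnot A$ for each $A \in \Sent_i(X)$. A \emph{completion} of $\Ga$ is a complete $(i,X)$-theory containing it. Completions exist, and if $\lnot\lnot A \notin \Ga$, then some completion omits $A$. An $(i,X')$-theory $\Ga' \supseteq \Ga$ with $X' \supseteq X$ is an \emph{extension} of $\Ga$. It is \emph{conservative} if $\Ga' \cap \Sent_i(X) = \Ga$. Note that every extension of a complete theory is conservative.

\begin{lem} \label{lem:depth}
Let $\Ga$ be an $(i,X)$-theory.
\begin{enumerate}[\rm(a)]
\item If $\Ga'$ extends $\Ga$ and $\Ga' \cap \Sent_i(X)$ is not complete, then the extension is conservative.
\item If $k$ is finite, then $\Ga$ has at most $k$ completions.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), suppose that $A \in \Ga' \cap \Sent_i(X)$ and $A \notin \Ga$. By $(D)$, $\Ga$ contains $A \to (B \lor \lnot B)$ for each $B \in \Sent_i(X)$. So $\Ga' \cap \Sent_i(X)$ is complete.

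For (b), if two completions disagree on $A$, then $\Ga$ contains neither $\lnot A$ nor $\lnot\lnot A$, which for $k=1$ contradicts $(W_1)$. Given three distinct completions, we can choose $A$ and $B$ so that they contain $A$, $\lnot A \land B$, and $\lnot A \land \lnot B$, respectively. For $k=2$ this contradicts $(W_2)$.
\end{proof}

Let us say that an $(i,X')$-theory $\Ga'$ extending an $(i,X)$-theory $\Ga$ \emph{has witnesses for $\Ga$} if the following hold for all sentences $\exists x A(x)$ and $\forall x A(x)$ in $\Sent_i(X)$:
\begin{enumerate}
\item[$(\exists)$] If $\exists x A(x) \in \Ga$, then $A(c) \in \Ga'$ for some $c \in X'$.
\item[$(\forall)$] If $\forall x A(x) \notin \Ga$ and $\lnot\lnot\forall x A(x) \in \Ga$, then $A(c) \notin \Ga'$ for some $c \in X'$.
\end{enumerate}
A theory is \emph{saturated} if it has witnesses for itself. Condition $(\forall)$ is vacuous when $\Ga$ is complete.

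\begin{lem} \label{lem:witness}
Every theory $\Ga$ has a conservative extension that has witnesses for $\Ga$ and is complete if $\Ga$ is complete.
\end{lem}
\begin{proof}
There are countably many requirements. We meet them one at a time by conservative extensions and take the union, which is conservative over every stage. Let the $(i,Y)$-theory $\De$ be the current stage and let $c \notin Y$.

Suppose that $\exists x A(x) \in \Ga$. If $\De \cup \{A(c)\} \vdash B$ with $B \in \Sent_i(Y)$, then $\De \vdash \exists x A(x) \to B$, so $B \in \De$. Lindenbaum's lemma, applied with $\Xi = \Sent_i(Y) \setminus \De$, gives a conservative extension containing $A(c)$.

Suppose that $\forall x A(x) \notin \Ga$ and $\lnot\lnot\forall x A(x) \in \Ga$. Then $\De \nvdash A(c)$, so some extension $\De'$ of $\De$ over $Y \cup \{c\}$ omits $A(c)$. The theory $\De' \cap \Sent_i(Y)$ contains $\lnot\lnot\forall x A(x)$ but not $\forall x A(x)$, and so is not complete. By Lemma~\ref{lem:depth}(a), $\De'$ is conservative over $\De$.

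If $\Ga$ is complete, only requirements $(\exists)$ occur, and we may replace the union by a completion.
\end{proof}

A \emph{pair} $H = \langle X,\Ga_1,\Ga_2\rangle$ consists of a $(1,X)$-theory $\Ga_1$ and a $(2,X)$-theory $\Ga_2$ such that $\Ga_1^0 = \Ga_2^0$. We write $X_H$ for $X$ and order pairs by componentwise inclusion. A pair is complete, saturated, or a conservative extension of another pair if both its theories are. It is \emph{admissible} if its common part is not complete, or at least one of $\Ga_1$ and $\Ga_2$ is complete. All these notions, and hence the next lemma, are symmetric in the indices $1$ and $2$.

\begin{lem} \label{lem:transfer}
Let $\langle X,\Ga_1,\Ga_2\rangle$ be a pair and $\Ga_1'$ a $(1,X')$-theory extending $\Ga_1$.
\begin{enumerate}[\rm(a)]
\item There is an admissible pair $\langle X',\Ga_1',\Ga_2'\rangle$ with $\Ga_2 \subseteq \Ga_2'$ that is complete if $\Ga_1'$ is complete.
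\item If $\Ga_1$ and $\Ga_1'$ are complete, then there is an admissible pair $\langle X',\Ga_1',\Ga_2'\rangle$ with $\Ga_2'$ conservative over $\Ga_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\The$ be the common part of $\Ga_1'$. In the sentences below, $\bar c$ lists the parameters from $X' \setminus X$.

For (a), suppose that $\Ga_2 \cup \The \vdash C(\bar c)$ with $C(\bar c) \in \Sent_0(X')$. Then $\Ga_2 \vdash B(\bar c) \to C(\bar c)$ for some $B(\bar c) \in \The$. Hence
\[
\forall \bar y (B(\bar y) \to C(\bar y)) \in \Ga_2^0 = \Ga_1^0 \subseteq \The,
\]
and so $C(\bar c) \in \The$. By Lindenbaum's lemma, some $(2,X')$-theory $\Ga_2' \supseteq \Ga_2$ has common part $\The$. If $\The$ is not complete, then the resulting pair is admissible. If $\The$ is complete, in particular if $\Ga_1'$ is, we replace $\Ga_2'$ by a completion, which has the same common part.

For (b), suppose that $\Ga_2 \cup \The \vdash C$ with $C \in \Sent_2(X)$. Then $\Ga_2 \vdash \exists \bar y B(\bar y) \to C$ for some $B(\bar c) \in \The$. Since $\Ga_1'$ is conservative over $\Ga_1$, we have $\exists \bar y B(\bar y) \in \Ga_1^0 \subseteq \Ga_2$, and so $C \in \Ga_2$. Hence some $(2,X')$-theory conservative over $\Ga_2$ contains $\The$. Its common part equals $\The$ because $\The$ is complete, and the pair is admissible because $\Ga_1'$ is complete.
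\end{proof}

\begin{lem} \label{lem:saturate}
Every admissible pair $H$ has a saturated conservative extension that is complete if $H$ is complete.
\end{lem}
\begin{proof}
Let $H = \langle X,\Ga_1,\Ga_2\rangle$. We prove the following.

\medskip\noindent
\emph{Claim.} $H$ has an admissible conservative extension $\langle X',\Ga_1',\Ga_2'\rangle$, complete if $H$ is complete, such that $\Ga_1'$ has witnesses for $\Ga_1$.

\medskip\noindent
Applying the claim and its symmetric version alternately produces a chain of pairs. Its union is conservative over every stage, and is therefore saturated.

\medskip\noindent
\emph{Proof of claim.} Take $\Ga_1'$ from Lemma~\ref{lem:witness}. By admissibility, one of three cases applies.
\begin{enumerate}[(i)]
\item $\Ga_2$ is complete. Take $\Ga_2'$ from Lemma~\ref{lem:transfer}(a). It is automatically conservative over $\Ga_2$. If $H$ is complete, then so is $\Ga_1'$, and hence so is the new pair.
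\item $\Ga_1^0$ is not complete. Again take $\Ga_2'$ from Lemma~\ref{lem:transfer}(a). The common part of $\Ga_2' \cap \Sent_2(X)$ is $\Ga_1' \cap \Sent_0(X) = \Ga_1^0$. So $\Ga_2' \cap \Sent_2(X)$ is not complete, and $\Ga_2'$ is conservative by Lemma~\ref{lem:depth}(a).
\item $\Ga_1$ is complete and $\Ga_2$ is not. Then $\Ga_1'$ is complete and Lemma~\ref{lem:transfer}(b) applies. \qedhere
\end{enumerate}
\end{proof}

Let $\cT$ be the set of complete saturated pairs. A \emph{cover} of a pair $H = \langle X,\Ga_1,\Ga_2\rangle$ is a family $(T^j)_{j<k}$ of members of $\cT$ containing $H$ with the following property: whenever $i \in \{1,2\}$, $A \in \Sent_i(X)$, and $\lnot\lnot A \notin \Ga_i$, the $i$th theory of some $T^j$ omits $A$.

\begin{lem} \label{lem:cover}
Every pair has a cover.
\end{lem}
\begin{proof}
Let $H = \langle X,\Ga_1,\Ga_2\rangle$. Form a bipartite graph with the completions of $\Ga_1$ on one side and those of $\Ga_2$ on the other, joining two completions if they have the same common part. Each edge is a complete pair containing $H$. By Lemma~\ref{lem:transfer}(a) with $X'=X$, no vertex is isolated.

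If $k = \omega$, choose for each $i$ and $A \in \Sent_i(X)$ with $\lnot\lnot A \notin \Ga_i$ an edge whose $i$th theory omits $A$. This gives countably many edges, and at least one, since $\lnot\lnot\bot \notin \Ga_1$.

If $k$ is finite, then each side has at most $k \le 2$ vertices by Lemma~\ref{lem:depth}(b), and we choose at most $k$ edges meeting all vertices. If one side has a single vertex, all the edges will do. Otherwise both sides have two vertices, and the absence of isolated vertices ensures a perfect matching.

Finally, list the chosen edges in a sequence of length $k$, with repetitions if necessary, and extend each conservatively to a member of $\cT$ using Lemma~\ref{lem:saturate}.
\end{proof}

\subsection{The Model Construction}

The set $\cT$ is closed under unions of increasing sequences. We call $\cS \subseteq \cT$ a \emph{club} if it is also closed under such unions and every member of $\cT$ is contained in a member of $\cS$.

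\begin{lem} \label{lem:club} \hfill
\begin{enumerate}[\rm(a)]
\item The intersection of countably many clubs is a club.
\item Let $\cS$ be a club and $n \in \mathbb{N}$, and for $T \in \cS$ let $\Phi(T) \subseteq X_T^n$, where $T \subseteq T'$ implies $\Phi(T) \subseteq \Phi(T')$. Then the following set is a club:
\[
\cS_\Phi = \{T \in \cS \mid \Phi(T') \cap X_T^n = \Phi(T) \text{ for all } T' \in \cS \text{ with } T \subseteq T'\}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
For (a), closure under unions is clear. Above any member of $\cT$ there is an increasing sequence that visits each of the given clubs infinitely often, and its union lies in all of them.

For (b), let $T$ be the union of an increasing sequence $(T_m)$ in $\cS_\Phi$, and suppose that $T \subseteq T' \in \cS$ and $\bar c \in \Phi(T') \cap X_T^n$. Then $\bar c \in X_{T_m}^n$ for some $m$, so $\bar c \in \Phi(T_m) \subseteq \Phi(T)$. Hence $T \in \cS_\Phi$.

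Now let $T_0 \in \cS$. We construct $T_0 \subseteq T_1 \subseteq \cdots$ in $\cS$, treating one tuple $\bar c \in X_{T_m}^n$ at step $m$. If possible, we choose $T_{m+1} \supseteq T_m$ in $\cS$ with $\bar c \in \Phi(T_{m+1})$, and otherwise we let $T_{m+1} = T_m$. As all the parameter sets are countable, we can arrange that every tuple from the union $T$ is treated. If $T \subseteq T' \in \cS$ and $\bar c \in \Phi(T') \cap X_T^n$, then $T'$ was a possible choice when $\bar c$ was treated, so $\bar c \in \Phi(T)$. Hence $T_0 \subseteq T \in \cS_\Phi$.
\end{proof}

A \emph{world} $u = \langle H_u,(T_u^j)_{j<k}\rangle$ consists of a saturated pair $H_u = \langle X_u,\Ga_1^u,\Ga_2^u\rangle$ and a cover of it. For a club $\cS$, we call $u$ an \emph{$\cS$-world} if every $T_u^j$ lies in $\cS$. Each $T \in \cS$ determines an $\cS$-world $\wh T = \langle T,(T)_{j<k}\rangle$. A world $u'$ \emph{refines} $u$ if $H_{u'} = H_u$ and $T_u^j \subseteq T_{u'}^j$ for all $j<k$. Since extensions of complete theories are conservative, enlarging the members of a cover within $\cT$ gives another cover. So every world is refined by an $\cS$-world.

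The Kripke model $K_\cS$ has the $\cS$-worlds as its points, with:
\begin{enumerate}[(1)]
\item $u \le v$ iff $u = v$ or $T_u^j \subseteq H_v$ for some $j<k$;
\item $D_u = X_u$;
\item an atomic sentence forced at $u$ iff it belongs to $\Ga_1^u \cup \Ga_2^u$.
\end{enumerate}
Since $u \le v$ implies $H_u \subseteq H_v$, the relation $\le$ is transitive, and domains and atomic sentences increase along it. Each $X_u$ is non-empty, as it contains a witness for $\exists x \top$. We write $\Vdash_\cS$ for forcing in $K_\cS$ and note that:
\begin{enumerate}
\item[$(\star)$] $\wh T \le v$ iff $T \subseteq H_v$; and $u \le v$ iff $u = v$ or $\wh{T_u^j} \le v$ for some $j<k$.
\end{enumerate}

\begin{lem} \label{lem:truth}
Let $\cS$ be a club, $u$ an $\cS$-world, $i \in \{1,2\}$, and $A \in \Sent_i(X_u)$. Then $u \Vdash_\cS A$ iff $A \in \Ga_i^u$.
\end{lem}
\begin{proof}
We use induction on $A$, simultaneously for all $u$. The atomic case holds because the two theories have the same common part. The cases of $\bot$, $\top$, $\land$, and $\lor$ are immediate, and that of $\exists$ follows by saturation. If an implication or universal sentence belongs to $\Ga_i^u$, then it belongs to $\Ga_i^v$ for all $v \ge u$, and so is forced at $u$ by the induction hypothesis. Two cases remain.

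Suppose that $A = B \to C$ is not in $\Ga_i^u$. If $\lnot\lnot A \notin \Ga_i^u$, then the $i$th theory of some $T_u^j$ omits $A$. Being complete, it contains $B$ and omits $C$, so $A$ is refuted at $\wh{T_u^j} \ge u$. If $\lnot\lnot A \in \Ga_i^u$, take an $(i,X_u)$-theory extending $\Ga_i^u$ that contains $B$ and omits $C$. It contains $\lnot\lnot A$ but not $A$, so it is not complete, and by Lemma~\ref{lem:depth}(a) it equals $\Ga_i^u$. Hence $u \Vdash_\cS B$ and $u \nVdash_\cS C$.

Suppose that $A = \forall x B(x)$ is not in $\Ga_i^u$. If $\lnot\lnot A \in \Ga_i^u$, then saturation provides a counterexample in $X_u$. Otherwise, the $i$th theory of some $T_u^j$ omits $A$, and therefore has an extension omitting $B(c)$ for a new parameter $c$. By Lemmas~\ref{lem:transfer}(a) and~\ref{lem:saturate}, there is a saturated pair $H \supseteq T_u^j$ with $c \in X_H$ whose $i$th theory omits $B(c)$. By Lemma~\ref{lem:cover} and refinement, $H = H_v$ for some $\cS$-world $v$. Then $u \le v$ and $v \nVdash_\cS B(c)$.
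\end{proof}

So far, a sentence involving both signatures might change its truth value at any height in $K_\cS$, so that the axioms of $\lgc{QL}_k$ could fail. We prevent this by shrinking $\cS$. Some care is needed, since shrinking $\cS$ also changes the forcing relation.

\begin{lem} \label{lem:stable}
There is a club $\cS$ such that for every $T \in \cS$, each $\cS$-world $v \ge \wh T$ forces in $K_\cS$ the same sentences with parameters from $X_T$ as $\wh T$ does.
\end{lem}
\begin{proof}
Call a club $\cS$ \emph{good} for a formula $A(\bar x)$ of the full language if the following hold:
\begin{enumerate}
\item[(G1)] If $\cS' \subseteq \cS$ is a club, $u$ is an $\cS$-world, $u'$ is an $\cS'$-world refining $u$, and $\bar c$ is from $X_u$, then $u \Vdash_\cS A(\bar c)$ iff $u' \Vdash_{\cS'} A(\bar c)$.
\item[(G2)] If $T \in \cS$, $v \ge \wh T$ is an $\cS$-world, and $\bar c$ is from $X_T$, then $\wh T \Vdash_\cS A(\bar c)$ iff $v \Vdash_\cS A(\bar c)$.
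\end{enumerate}
Taking $u'=u$ in (G1) shows that $\Vdash_\cS$ and $\Vdash_{\cS'}$ agree on $A$ at all $\cS'$-worlds. It follows that both (G1) and goodness are inherited by smaller clubs. There are only countably many formulas, so by Lemma~\ref{lem:club}(a) it is enough to find a good club for each formula separately.

\medskip\noindent
\emph{Claim.} If $\cS$ satisfies (G1) for $A$, then some club contained in $\cS$ is good for $A$.

\medskip\noindent
\emph{Proof of claim.} For $T \in \cS$, let $\Phi(T)$ be the set of tuples $\bar c$ from $X_T$ with $\wh T \Vdash_\cS A(\bar c)$. By persistence, Lemma~\ref{lem:club}(b) applies. Let $T \in \cS_\Phi$, let $v \ge \wh T$ be an $\cS_\Phi$-world, and let $\bar c$ be from $X_T$. Then $T \subseteq T_v^0$ and
\[
\wh T \le v \le \wh{T_v^0}.
\]
In $K_\cS$, the outer two worlds agree on $A(\bar c)$ because $T \in \cS_\Phi$. By persistence, $v$ agrees with them. By (G1), the same holds in $K_{\cS_\Phi}$. So $\cS_\Phi$ is good for $A$, proving the claim.

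\medskip
We now use induction on $A$. Let $\cS$ be good for the immediate subformulas of $A$, taking $\cS = \cT$ if there are none. By the claim, we need only find a club satisfying (G1) for $A$. If $A$ is atomic, a constant, a conjunction, a disjunction, or existential, then $\cS$ itself will do, since refinement leaves $H_u$ unchanged.

Let $A = B \to C$. For any club $\cS' \subseteq \cS$ and $\cS'$-world $u'$, it follows from $(\star)$ and (G2) for $B$ and $C$ that $u' \Vdash_{\cS'} A(\bar c)$ iff
\[
w \nVdash_{\cS'} B(\bar c) \ \text{ or } \ w \Vdash_{\cS'} C(\bar c) \qquad \text{for each } w \in \{u'\} \cup \{\wh{T_{u'}^j} \mid j<k\}.
\]
This applies in particular to $\cS$ and any $\cS$-world $u$. Suppose that $u'$ refines $u$. By (G1), $u'$ in $K_{\cS'}$ agrees on $B(\bar c)$ and $C(\bar c)$ with $u$ in $K_\cS$. Again by (G1), $\wh{T_{u'}^j}$ gives these sentences the same values in both models, and by (G2) these are their values at $\wh{T_u^j}$ in $K_\cS$. So $\cS$ satisfies (G1) for $A$.

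Finally, let $A = \forall y B(\bar x,y)$, and define $\Phi$ from $\cS$ and $A$ as in the proof of the claim. Consider a club $\cS' \subseteq \cS$ and $T \in \cS'$. Every $\cS'$-world above $\wh T$ is an $\cS$-world above $\wh T$. Conversely, every $\cS$-world above $\wh T$ is refined by an $\cS'$-world, which by $(\star)$ is still above $\wh T$. So (G1) for $B$ gives
\[
\wh T \Vdash_{\cS'} A(\bar c) \quad \text{iff} \quad \bar c \in \Phi(T).
\]
Hence, by $(\star)$, an $\cS'$-world $u'$ forces $A(\bar c)$ in $K_{\cS'}$ iff
\begin{enumerate}[(i)]
\item $u' \Vdash_{\cS'} B(\bar c,d)$ for all $d \in X_{u'}$, and
\item $\bar c \in \Phi(T_{u'}^j)$ for all $j<k$.
\end{enumerate}
Now suppose that $\cS' \subseteq \cS_\Phi$ and that $u'$ refines an $\cS_\Phi$-world $u$. Condition (i) holds for $u'$ and $\cS'$ iff it holds for $u$ and $\cS_\Phi$, by (G1) for $B$. Condition (ii) holds for $u'$ iff it holds for $u$, because $T_u^j \in \cS_\Phi$ and $T_u^j \subseteq T_{u'}^j$. So the club $\cS_\Phi$ satisfies (G1) for $A$.
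\end{proof}

\begin{lem} \label{lem:sound}
For $\cS$ as in Lemma~\ref{lem:stable}, every sentence of $\lgc{QL}_k$ is forced throughout $K_\cS$.
\end{lem}
\begin{proof}
Intuitionistic predicate logic is sound for Kripke models. So it suffices to show that $u \Vdash_\cS G(A_1,\dots,A_n)$ whenever $G(p_1,\dots,p_n) \in \lgc{L}_k$ and $A_1,\dots,A_n$ are sentences with parameters from $X_u$.

Associate $u$ with the root of $F_k$ and $\wh{T_u^j}$ with its $j$th leaf, and let $p_l$ be true at a point iff the associated world forces $A_l$. This valuation is persistent since $u \le \wh{T_u^j}$. An induction shows that any propositional formula $G'(p_1,\dots,p_n)$ is true at a point iff the associated world forces $G'(A_1,\dots,A_n)$. The step for implication uses $(\star)$ and the fact that, by Lemma~\ref{lem:stable}, all worlds above $\wh{T_u^j}$ agree with it on the sentences concerned. Since $G$ is true at the root of $F_k$, the result follows.
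\end{proof}

\begin{thm} \label{thm:forks}
$\lgc{QLS}$, $\lgc{QLV}$, and $\lgc{QLP_2}$ have interpolation.
\end{thm}
\begin{proof}
Suppose that a sentence $A \to B$ has no interpolant in $\lgc{QL}_k$, and let $\sigma_1$ and $\sigma_2$ be the sets of predicate symbols of $A$ and $B$. Let
\[
\The = \{I \in \Sent_0(\emptyset) \mid\ \vdash A \to I\}.
\]
This set is closed under finite conjunctions, so $\The \nvdash B$. Choose a $(2,\emptyset)$-theory $\Ga_2 \supseteq \The$ omitting $B$.

If $\{A\} \cup \Ga_2^0 \vdash C$ with $C \in \Sent_0(\emptyset)$, then $C' \to C$ belongs to $\The$ for some $C' \in \Ga_2^0$, and so $C \in \Ga_2^0$. Hence some $(1,\emptyset)$-theory $\Ga_1$ contains $A$ and has common part $\Ga_2^0$. If $\Ga_2^0$ is complete, we replace $\Ga_1$ by a completion. Then $\langle \emptyset,\Ga_1,\Ga_2\rangle$ is an admissible pair, and by Lemma~\ref{lem:saturate} it has a saturated conservative extension $H$.

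Take $\cS$ from Lemma~\ref{lem:stable}. By Lemma~\ref{lem:cover} and refinement, $H = H_u$ for some $\cS$-world $u$. By Lemma~\ref{lem:truth}, $u \Vdash_\cS A$ and $u \nVdash_\cS B$. So by Lemma~\ref{lem:sound}, $A \to B$ does not belong to $\lgc{QL}_k$.
\end{proof}

\subsection{Consequences}

All the cases of the classification are now in place.

\begin{thm} \label{thm:main}
For an intermediate logic $\lgc{L}$, the logic $\lgc{QL}$ has interpolation iff $\lgc{L}$ is one of $\lgc{IPC}$, $\lgc{LP_2}$, $\lgc{LV}$, $\lgc{LS}$, and $\lgc{CPC}$.
\end{thm}
\begin{proof}
These five predicate logics have interpolation by Theorems~\ref{thm:cs} and~\ref{thm:forks}. By Lemma~\ref{lem:prop} and Theorem~\ref{thm:mak}, the only other candidates are $\lgc{QLC}$ and $\lgc{QKC}$, which are excluded by Theorems~\ref{thm:lc} and~\ref{thm:kc}.
\end{proof}

Let $\lgc{QL}^=$ be $\lgc{QL}$ with equality, axiomatized by reflexivity and the Leibniz schema. Equality counts as a logical symbol and so may occur in any interpolant.

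\begin{cor} \label{cor:equality}
$\lgc{QL}^=$ has interpolation iff $\lgc{L}$ is one of the five logics of Theorem~\ref{thm:main}.
\end{cor}
\begin{proof}
Suppose that $\lgc{QL}$ has interpolation and that $A \to B$ belongs to $\lgc{QL}^=$. Let $E_A$ and $E_B$ state that $=$ is an equivalence relation respected by the predicate symbols of $A$ and $B$, respectively. Substitute $\top$ for all other predicate symbols in a derivation of $A \to B$. The equality axioms used then follow from $E_A \land E_B$. So $(E_A \land A) \to (E_B \to B)$ belongs to $\lgc{QL}$, with $=$ read as an ordinary predicate symbol. An interpolant for this implication is an interpolant for $A \to B$ in $\lgc{QL}^=$.

For the converse, the proof of Lemma~\ref{lem:prop} still works if equations are replaced by $\top$. The proofs of Lemma~\ref{lem:glue} and Theorems~\ref{thm:lc} and~\ref{thm:kc} are unaffected when equality is added and interpreted as identity.
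\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} completes the classification of interpolation for minimal predicate extensions of intermediate logics. It shows in particular that propositional interpolation can be destroyed by the intuitionistic quantifier rules alone, with no constant domain axiom. It also shows that Kripke completeness is a poor guide here: among the five cases considered, interpolation fails for the two complete logics and holds for the three incomplete ones.

\subsection{Related Methods}

Our two counterexamples have parallels in~\cite{MO11}. In Section~4.1 of that paper, strict inequalities are eliminated from saturated sequents of relations by attaching infinitely many rescaled copies of a model to a new root. Theorem~\ref{thm:lc} uses a similar construction: the copies are stacked in a line, and the comparison that vanishes is the order in which $P$ and $Q$ first fail. In the same section, several countermodels are combined after each has been adjusted by its own automorphism of $[0,1]$. Theorem~\ref{thm:kc} exploits the same independence of the branches above a root, with permutations of individuals in place of automorphisms of truth values. Permutations that vary from world to world also underlie Fine's counterexamples for quantified $\lgc{S5}$ and for modal logics with constant domains~\cite{Fin79}. Corollary~\ref{cor:modal} differs in needing neither symmetry nor the Barcan formula.

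Pairs of theories that agree on a common language are a standard tool in semantic proofs of interpolation~\cite{Gab71,Ono83,Ono86}, and the arguments for Lemma~\ref{lem:transfer} are of this familiar kind. The matching in Lemma~\ref{lem:cover} reflects the amalgamation of forks behind Theorem~\ref{thm:mak}, and is the step that would break down for three leaves. Lemmas~\ref{lem:club} and~\ref{lem:stable} are modelled on Robinson's construction of infinitely generic structures~\cite{Rob71}. The additional ingredients are the admissibility condition, which allows both theories to be saturated conservatively, and the use of genericity to validate the axioms of a logic on a frame where they are not valid.

\subsection{Related Logics}

The positive results closest to Theorem~\ref{thm:forks} are those of Ono~\cite{Ono83} and of Baaz and Lolic~\cite{BL20}, which cover the constant domain logics of $F_1$ and $F_2$. By Example~\ref{exa:kuroda}, these logics are strictly stronger than $\lgc{QLS}$ and $\lgc{QLV}$, and interpolation is not in general inherited by weaker logics. The closest negative results are those of~\cite{MOU13} and the failure of Beth definability for the same logic~\cite{Olk12}, which rely on the constant domain axiom.

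Adding that axiom to $\lgc{QLC}$ gives first-order G\"odel logic. Its interpolation problem, considered in~\cite{AB17,BGG18,KPT23}, is a separate one, and we make no claim about it here. Indeed, the implication in Theorem~\ref{thm:lc} has the interpolant $\forall x Qx \lor t$ when domains are constant.

\subsection{Further Work}

Our proof of Theorem~\ref{thm:forks} gives no way of finding interpolants other than searching through derivations. It would be useful to have analytic calculi for the three logics from which interpolants can be read off, and to know whether the polarities of predicate symbols can be respected. For $\lgc{QLC}$, a nested sequent calculus is available~\cite{Lyo23}. Theorem~\ref{thm:lc} rules out extracting ordinary interpolants from all its derivations, but the calculus may suggest an extension of the language that restores the property.

We have also left open whether $\lgc{QLC}$ and $\lgc{QKC}$ have the ordinary, non-projective, Beth property. Finally, the normal extensions of $\lgc{S4}$ with interpolation are now completely known~\cite{SV26}, so the corresponding classification can be attempted for their minimal predicate extensions. Corollary~\ref{cor:modal} decides the cases lying between $\lgc{S4.2}$ and the logic of $F_\Diamond$.

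\begin{thebibliography}{99}

\bibitem{AB17}
J.~P. Aguilera and M.~Baaz.
Ten problems in G\"odel logic.
\emph{Soft Computing}, 21(1):149--152, 2017.

\bibitem{BGG18}
M.~Baaz, M.~Gehrke, and S.~van Gool.
An interpolant in predicate G\"odel logic.
arXiv:1803.03003, 2018.

\bibitem{BL20}
M.~Baaz and A.~Lolic.
First-order interpolation derived from propositional interpolation.
\emph{Theoretical Computer Science}, 837:209--222, 2020.

\bibitem{CZ97}
A.~Chagrov and M.~Zakharyaschev.
\emph{Modal Logic}.
Oxford University Press, 1997.

\bibitem{Cor92}
G.~Corsi.
Completeness theorem for Dummett's LC quantified and some of its extensions.
\emph{Studia Logica}, 51(2):317--335, 1992.

\bibitem{CG89}
G.~Corsi and S.~Ghilardi.
Directed frames.
\emph{Archive for Mathematical Logic}, 29:53--67, 1989.

\bibitem{Cra57}
W.~Craig.
Three uses of the Herbrand--Gentzen theorem in relating model theory and proof theory.
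\emph{Journal of Symbolic Logic}, 22(3):269--285, 1957.

\bibitem{Fin79}
K.~Fine.
Failures of the interpolation lemma in quantified modal logic.
\emph{Journal of Symbolic Logic}, 44(2):201--206, 1979.

\bibitem{Gab71}
D.~M. Gabbay.
Semantic proof of the Craig interpolation theorem for intuitionistic logic and extensions, Parts I and II.
In \emph{Logic Colloquium '69}. North-Holland, 1971.

\bibitem{GM05}
D.~M. Gabbay and L.~Maksimova.
\emph{Interpolation and Definability: Modal and Intuitionistic Logics}.
Oxford University Press, 2005.

\bibitem{GSS09}
D.~M. Gabbay, V.~Shehtman, and D.~Skvortsov.
\emph{Quantification in Nonclassical Logic, Volume 1}.
Elsevier, 2009.

\bibitem{KPT23}
S.~M.~A. Khatami, M.~Pourmahdian, and N.~R. Tavana.
The Craig interpolation property in first-order G\"odel logic.
arXiv:2309.10860, 2023.

\bibitem{Lyo23}
T.~S. Lyon.
Nested sequents for intermediate logics: the case of G\"odel--Dummett logics.
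arXiv:2306.07550, 2023.

\bibitem{Mak77}
L.~Maksimova.
Craig's theorem in superintuitionistic logics and amalgamable varieties of pseudo-Boolean algebras.
\emph{Algebra and Logic}, 16(6):427--455, 1977.

\bibitem{MO11}
G.~Metcalfe and N.~Olivetti.
Towards a proof theory of G\"odel modal logics.
\emph{Logical Methods in Computer Science}, 7(2:10):1--27, 2011.

\bibitem{MOU13}
G.~Mints, G.~Olkhovikov, and A.~Urquhart.
Failure of interpolation in constant domain intuitionistic logic.
\emph{Journal of Symbolic Logic}, 78(3):937--950, 2013.

\bibitem{Olk12}
G.~Olkhovikov.
Intuitionistic predicate logic of constant domains does not have Beth property.
arXiv:1204.5788, 2012.

\bibitem{Ono83}
H.~Ono.
Model extension theorem and Craig's interpolation theorem for intermediate predicate logics.
\emph{Reports on Mathematical Logic}, 15:41--58, 1983.

\bibitem{Ono86}
H.~Ono.
Craig's interpolation theorem for the intuitionistic logic and its extensions: a semantical approach.
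\emph{Studia Logica}, 45(1):19--33, 1986.

\bibitem{Rob71}
A.~Robinson.
Infinite forcing in model theory.
In \emph{Proceedings of the Second Scandinavian Logic Symposium}, pages 317--340. North-Holland, 1971.

\bibitem{SV26}
S.~Santschi and N.~C. Vooijs.
Interpolation above S4.
arXiv:2604.22020, 2026.

\bibitem{Sch62}
K.~Sch\"utte.
Der Interpolationssatz der intuitionistischen Pr\"adikatenlogik.
\emph{Mathematische Annalen}, 148:192--200, 1962.

\end{thebibliography}

\end{document}
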